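\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{exa}[lemma]{Example}
\newenvironment{exam}{\begin{exa}\rm}{\end{exa}}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1}\quad}{\hfill$\Box$\par\medskip}
\renewcommand{\theenumi}{\Roman{enumi}}
\renewcommand{\labelenumi}{{\rm\bf\theenumi.}}

\newcommand{\Ri}{{\bf R}}
\newcommand{\Ni}{{\bf N}}
\newcommand{\ce}{{\cal E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\divv}{div}

\begin{document}

\begin{center}
{\Large\bf Heat kernels and Varadhan's formula\\[2mm] for degenerate elliptic operators}\\[5mm]
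Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S$ be the semigroup associated with a closable form
$\int\nabla\varphi\cdot C\nabla\varphi$ on $\Ri^d$, where $C\geq0$ is only
assumed to be locally integrable. This includes the viscosity semigroup of every
degenerate elliptic operator with bounded real symmetric coefficients. We prove that on the
set where $\det C>0$ the semigroup has a kernel $K_t$, and that
\[
\lim_{t\downarrow0}4t\log K_t(x\,;y)=-d(x\,;y)^2
\]
for almost every pair of points of this set. Here $d$ is an intrinsic distance between points,
which generates the set-theoretic distance of ter Elst, Robinson, Sikora and Zhu.
The semigroup has a H\"older regularizing effect off a set of small measure, and at
almost every point the kernel is asymptotic in $L_1$ to the Gaussian with frozen
coefficients. No ellipticity bound and no integrability of $C^{-1}$ is assumed.
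\end{abstract}

\section{Introduction}\label{S1}

Let $C=(c_{ij})$ be a measurable function on $\Ri^d$ whose values are real
symmetric positive semidefinite $d\times d$-matrices. The operator
$-\sum\partial_i\,c_{ij}\,\partial_j$ is studied through the form
\begin{equation}\label{eform}
h(\varphi)=\int_{\Ri^d}\nabla\varphi\cdot C\,\nabla\varphi,
\qquad \varphi\in C_c^\infty(\Ri^d).
\end{equation}
Suppose for a moment that $C$ is bounded. Then $h$ may fail to be closable, but it has a
largest closable minorant \cite{Sim}, whose closure $h_0$ is called the viscosity form.
Ter Elst, Robinson, Sikora and Zhu \cite{ERSZ} showed that $h_0$ is always a regular local
Dirichlet form with core $C_c^\infty(\Ri^d)$. On this core $h_0$ is
again of the type (\ref{eform}), with a matrix $C_0$ such that $0\leq C_0\leq C$
(see \cite{Vog}, or combine \cite{FOT}, Theorem~3.2.3, with \cite{ERSZ}, Proposition~3.2).
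So the following standing assumption covers all viscosity operators, if one reads $C_0$ for $C$,
and it allows unbounded coefficients too.
\begin{quote}
\em The matrix $C$ is locally integrable and $h$ is closable on $L_2(\Ri^d)$.
\end{quote}
The closure $\ce$ of $h$ is a regular strongly local Dirichlet form. Let $H$ be the
associated operator and $S_t=e^{-tH}$. Write $\Gamma(\psi)$ for the energy density of $\psi$,
which equals $\nabla\psi\cdot C\nabla\psi$ if $\psi$ is smooth. Let $D(\ce)_\loc$ consist of the functions
which agree on each compact set with an element of $D(\ce)$. Following \cite{ERSZ} set
\[
D_0=\{\psi\in D(\ce)_\loc\cap L_\infty:\Gamma(\psi)\leq1\},\qquad
d(A\,;B)=\sup_{\psi\in D_0}\Big(\essinf_A\psi-\esssup_B\psi\Big).
\]
Two facts hold in this generality. Let $A,B$ be bounded sets of positive measure. First,
\begin{equation}\label{eDG}
(\one_A,S_t\one_B)\leq e^{-d(A;B)^2/(4t)}\,|A|^{1/2}|B|^{1/2}
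\end{equation}
for all $t>0$, by \cite{ERSZ}, Theorem~1.2. Secondly,
\begin{equation}\label{eint}
\lim_{t\downarrow0}4t\log(\one_A,S_t\one_B)=-d(A\,;B)^2 .
\end{equation}
This is due to Hino and Ram\'irez \cite{HiR} for finite measure spaces, and to Ariyoshi and Hino
\cite{ArH} and ter Elst, Robinson and Sikora \cite{ERS} in the present setting.

Both facts concern averages. They do not say whether there is a heat kernel to be averaged,
whether $d(A\,;B)$ comes from a distance between points, or how a kernel would behave at
individual points. For strongly elliptic operators these matters are settled. Nash \cite{Nas} obtained a
H\"older continuous kernel, and Norris \cite{Nor} extended Varadhan's pointwise formula
\cite{Var} to measurable coefficients. Ram\'irez \cite{Ram} proved the formula for Dirichlet spaces
with a parabolic Harnack inequality. For degenerate operators the pointwise theory has
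relied on quantitative hypotheses. One may assume strong ellipticity on an open set \cite{ElO}.
Alternatively one may assume $C\in L_{p,\loc}$ and $C^{-1}\in L_{q,\loc}$. Then harmonic functions are locally bounded if
$p^{-1}+q^{-1}<2/(d-1)$ \cite{Tru} \cite{BeS}, and this range is essentially optimal
\cite{FSS}. Guerra \cite{Gue} has recently shown that even De Giorgi's exponential integrability
condition does not ensure continuity.

Thus there is no general theory valid at every point. Our purpose is to show that there is one
valid at almost every point, and that it needs no quantitative hypothesis. Set
\[
\Omega=\{x\in\Ri^d:\det C(x)>0\}.
\]
This set need not have interior points. In Section~\ref{S3} we construct the kernel.

\begin{thm}\label{t1}
There is a measurable function $K\geq0$ on $(0,\infty)\times\Omega\times\Ri^d$ such that
\[
(S_t\varphi)(x)=\int_{\Ri^d}K_t(x\,;y)\,\varphi(y)\,dy\qquad\mbox{for a.e.\ }x\in\Omega
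\]
for all $t>0$ and $\varphi\in L_2$, and $t\mapsto K_t(x\,;y)$ is infinitely differentiable for
a.e.\ $(x,y)$. Moreover, let $F\subset\Ri^d$ be bounded and measurable, $t,\eps>0$ and $\beta\in(0,1)$. Then there
are $F'\subseteq\Omega\cap F$ with $|(\Omega\cap F)\setminus F'|<\eps$ and $L>0$ such that
\[
\int_F|K_t(x\,;y)-K_t(x'\,;y)|\,dy\leq L\,|x-x'|^\beta\qquad\mbox{for all }x,x'\in F'.
\]
\end{thm}

The last statement is a version of Nash's theorem. One exceptional set serves for all
initial data in $L_\infty(F)$.

Next let $\av{\psi}{x,r}$ denote the mean of $\psi$ over the ball $B_r(x)$ and define
\[
d(x\,;y)=\sup_{\psi\in D_0}\,\limsup_{r\downarrow0}\big(\av{\psi}{x,r}-\av{\psi}{y,r}\big)\in[0,\infty].
\]
Our main result is proved in Sections~\ref{S4} and \ref{S5}.

\begin{thm}\label{t2}
\mbox{}
\begin{enumerate}
\item\label{t2-1} For almost every $(x,y)\in\Omega\times\Omega$ one has
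\[
\lim_{t\downarrow0}4t\log K_t(x\,;y)=-d(x\,;y)^2 .
\]
\item\label{t2-2} If $A,B\subseteq\Omega$ have positive measure then
$d(A\,;B)=\essinf_{(x,y)\in A\times B}d(x\,;y)$.
\item\label{t2-3} Up to a null set $\Omega$ is a countable disjoint union of measurable sets $\Omega_k$ such
that $d(x\,;y)<\infty$ if and only if $x$ and $y$ lie in the same $\Omega_k$. For each $t>0$ one has
$K_t>0$ a.e.\ on $\Omega_k\times\Omega_k$ and $K_t=0$ a.e.\ on $\Omega_k\times\Omega_l$ for $k\neq l$.
\end{enumerate}
\end{thm}

The distance $d$ is in general not the Riemannian distance of $C^{-1}$
(see \cite{ERSZ}, Example~4.3). Nevertheless the matrix $C$ does govern the kernel on the scale
$|x-y|\approx t^{1/2}$. For $x\in\Omega$ set
\[
G^x_t(y)=(4\pi t)^{-d/2}(\det C(x))^{-1/2}\,e^{-(y-x)\cdot C(x)^{-1}(y-x)/(4t)} .
\]
In Section~\ref{S6} we prove the following local limit theorem.

\begin{thm}\label{t3}
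For almost every $x\in\Omega$ one has $\lim_{t\downarrow0}\|K_t(x\,;\cdot)-G^x_t\|_1=0$.
\end{thm}

As far as we know, all three theorems are new even if $C$ and $C^{-1}$ are both locally integrable.
The examples in Section~\ref{S5} show that the exceptional sets cannot be removed, and that neither
closability nor the restriction to $\Omega$ can simply be dropped. On $\Omega^{\rm c}$ we
have no general result, but in Section~\ref{S7} we extend Theorems~\ref{t1} and \ref{t2} to
subelliptic operators on stratified groups.

The proofs rest on the observation that closability is itself a kind of ellipticity. It provides
vector fields with square-integrable divergence, and near almost every point of $\Omega$ these can replace
the coordinate derivatives. This yields a Poincar\'e inequality in measure on all small balls with
centres in certain sets $E_N$ which exhaust $\Omega$. The balls are not contained in $E_N$, and solutions
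are uncontrolled on the rest of them. So the usual iteration schemes are not available, and we use only
estimates which tolerate a small bad portion in every ball.

Several ideas are borrowed. The description of relaxed energies by vector fields appears in \cite{BBS}.
The compactness argument in Lemma~\ref{lcomp} is that of Allard's constancy lemma \cite{All} in the form given
by De Philippis and Rindler \cite{DPR}. Decompositions into pieces with Poincar\'e inequalities were
found for differentiability spaces by Bate and Li \cite{BaL} and Eriksson-Bique \cite{Eri}. We also use
pointwise inequalities as in Haj\l asz \cite{Haj}, the truncation method of Boccardo and Gallou\"et \cite{BoG},
Moser's estimate for small powers \cite{Mos} and the martingale approximation of Kipnis and
Varadhan \cite{KiV}. The formula (\ref{eint}) is an ingredient of our proof, and we do not reprove it.

\section{Poincar\'e inequalities}\label{S2}

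In this section we construct the sets $E_N$ and derive the inequalities which hold on them.

Set $\sigma=C^{1/2}$. Closability of $h$ means that the operator
$\sigma\nabla\colon C_c^\infty\to L_2(\Ri^d;\Ri^d)$ has a closure $T$. Then $D(T)=D(\ce)$ and
$\Gamma(v)=|Tv|^2$. The operator $T$ obeys the product and chain rules, and $Tv=0$ a.e.\ on each level
set of $v$. It therefore extends to $D(\ce)_\loc$. This space contains the locally Lipschitz functions, and on
these $T=\sigma\nabla$. Functions are real-valued unless stated otherwise.

\begin{lemma}\label{lcomp}
There is a measurable set $\Omega_0\subseteq\Omega$ of Lebesgue points of $\|C\|$, with
$|\Omega\setminus\Omega_0|=0$, which has the following property. Let $x\in\Omega_0$, $r_n\to0$ and
$v_n\in D(\ce)_\loc$ with $0\leq v_n\leq1$. Suppose that the numbers
$\alpha_n=r_n^2\av{\Gamma(v_n)}{x,r_n}$ are bounded. Then the functions $\tilde v_n(\xi)=v_n(x+r_n\xi)$ form a
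relatively compact subset of $L_1(B_1(0))$. If $\alpha_n\to0$ then the limit of every convergent subsequence is constant.
\end{lemma}
\begin{pf}
Since $T$ is closed, $D(T^*)$ contains a sequence $(w_k)$ which is dense in $L_2(\Ri^d;\Ri^d)$. Then
the vectors $w_k(x)$ span $\Ri^d$ for a.e.\ $x$. Let $\Omega_0$ consist of those $x\in\Omega$ at which they span and which
are Lebesgue points of $\|C\|$ and of all the functions $\sigma w_k$, $|w_k|^2$ and $|T^*w_k|$.

Fix $x\in\Omega_0$. As $\sigma(x)$ is invertible there are finite linear combinations $w^1,\ldots,w^d$ of the
$w_k$ such that $b^i=\sigma w^i$ satisfies $b^i(x)=e_i$. If $v\in D(\ce)_\loc$ is bounded and
$\varphi\in C_c^\infty$ then
\[
\int\varphi\,v\,T^*w^i=\int w^i\cdot T(\varphi v)=\int\varphi\,w^i\cdot Tv+\int v\,b^i\cdot\nabla\varphi .
\]
Hence, in the sense of distributions,
\[
\partial_iv=\divv\big(v\,(e_i-b^i)\big)+w^i\cdot Tv-v\,T^*w^i .
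\]
Apply this to $v_n$ and rescale. By the Cauchy--Schwarz inequality and the choice of $x$ one obtains
\begin{equation}\label{ediv}
\partial_i\tilde v_n=\divv g^i_n+f^i_n,\qquad
\|g_n^i\|_{L_1(B_1)}\to0,\qquad\|f^i_n\|_{L_1(B_1)}=O(\alpha_n^{1/2}+r_n).
\end{equation}

Let $\eta\in C_c^\infty(B_1(0))$. Then $\partial_i(\eta\tilde v_n)=\divv(\eta g_n^i)+F^i_n$, where the $F_n^i$ are
supported in $B_1(0)$ and bounded in $L_1$. Let $k_i(\xi)$ be the multiple of $\xi_i|\xi|^{-d}$ for which
$\sum_i\partial_ik_i=\delta_0$. Then
\begin{equation}\label{erep}
\eta\,\tilde v_n=\sum_iF^i_n*k_i+R_n,\qquad R_n=\sum_i\divv(\eta g^i_n)*k_i .
\end{equation}
The first sum is relatively compact in $L_{1,\loc}$, since $k_i$ can be approximated in $L_{1,\loc}$ by smooth functions.
In particular $R_n\in L_{1,\loc}$. A mollification of $R_n$ is a sum of second-order Riesz transforms of the mollified
$\eta g_n^i$. These transforms are of weak type $(1,1)$. Removing the mollifier one finds
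$|\{|R_n|>\lambda\}|\leq c\,\lambda^{-1}\sum_i\|\eta g^i_n\|_1$, so $R_n\to0$ in measure. Therefore $(\eta\tilde v_n)$ is
relatively compact for convergence in measure on $B_1(0)$. Since $\eta$ is arbitrary and $0\leq\tilde v_n\leq1$ this gives
the first statement. If $\alpha_n\to0$ then every limit has zero gradient by (\ref{ediv}).
\end{pf}

Set $\theta=8^{-d-1}$. For $v\in D(\ce)_\loc$ write $\gamma_rv(x)=\av{\Gamma(v)}{x,r}^{1/2}$.
For $N\in\Ni$ let $E_N$ be the set of $x\in\Omega_0$ with $|x|\leq N$ such that, for all $r\in(0,1/N]$,
\begin{equation}\label{eup}
\av{\|C\|}{x,r}\leq N
\end{equation}
and the following condition holds.
\begin{itemize}
\item[(P)] If $v\in D(\ce)_\loc$, $a<b$ and each of the sets $\{v<a\}$ and $\{v>b\}$ occupies more than the
fraction $\theta$ of $B_r(x)$, then $b-a\leq N\,r\,\gamma_rv(x)$.
\end{itemize}
For fixed $r,v,a,b$ the failure of these conditions is an open condition on $x$. So $E_N$ is relatively closed in
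$\Omega_0$, and hence measurable. The sets $E_N$ increase, and {\em their union is $\Omega_0$}. Indeed, suppose that (P) fails
at $x\in\Omega_0$ for every $N$. The truncations $0\vee(v-a)/(b-a)\wedge1$ of the offending functions have $\alpha_N\leq N^{-2}$, and they take
each of the values $0$ and $1$ on more than the fraction $\theta$ of the ball. This contradicts Lemma~\ref{lcomp}.

From now on we fix $N$ and write $E=E_N$. Unless stated otherwise $c$ denotes a constant which depends only on $d$ and $N$.
Taking extreme values of $a$ and $b$ in (P) gives the form in which we use it.
If $x\in E$, $r\leq1/N$ and $v\in D(\ce)_\loc$ then there are $q_-\leq q_+$ such that
\begin{equation}\label{equant}
q_+-q_-\leq N\,r\,\gamma_rv(x),\qquad
\mbox{$\{v<q_-\}$ and $\{v>q_+\}$ each occupy at most $\theta\,|B_r(x)|$ in $B_r(x)$.}
\end{equation}

Let $m_rv(x)$ be the smallest median of $v$ on $B_r(x)$. Let $P_j$ be the conditional expectation on $L_1(E)$ for the
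partition of $E$ by the dyadic cubes of side $2^{-j}$. We always assume $j\geq j_0$, where $2^{1-j_0}d^{1/2}\leq1/N$.

\begin{lemma}\label{lpoin}
\mbox{}
\begin{enumerate}
\item\label{lp1} $\|v-m_rv\|_{L_2(E)}\leq c\,r\,\ce(v)^{1/2}$ for all $v\in D(\ce)$ and $r\leq1/N$.
\item\label{lp2} $\|v-P_jv\|_{L_2(E)}\leq c\,2^{-j}\,\ce(v)^{1/2}$ for all $v\in D(\ce)$. Hence bounded subsets of $D(\ce)$ are
relatively compact in $L_2(E)$.
\item\label{lp3} Let $v\in D(\ce)_\loc$ and $\gamma^*v=\sup_{r\leq1/N}\gamma_rv$. The limit $v^*(x)=\lim_{r\downarrow0}m_rv(x)$ exists at
each $x\in E$ with $\gamma^*v(x)<\infty$. If $x,x'$ are two such points and $|x-x'|\leq1/(2N)$ then
\[
|v^*(x)-v^*(x')|\leq c\,|x-x'|\,\big(\gamma^*v(x)+\gamma^*v(x')\big).
\]
\end{enumerate}
\end{lemma}
\begin{pf}
Let $x\in E$ and $r\leq1/N$. Since $\theta<2^{-d-1}$, the medians of $v$ on any ball in $B_r(x)$ of radius at least $r/2$
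lie in the interval $[q_-,q_+]$ of (\ref{equant}). So $|m_{r'}v(x)-m_rv(x)|\leq Nr\gamma_rv(x)$ for $r/2\leq r'\leq r$.
If the series below converges it follows that $v^*(x)$ exists and
\begin{equation}\label{echain}
|v^*(x)-m_rv(x)|\leq N\,r\sum_{k=0}^\infty2^{-k}\,\gamma_{2^{-k}r}v(x).
\end{equation}
Similarly
\begin{equation}\label{eshift}
|m_rv(x)-m_rv(x')|\leq2N\,r\,\gamma_{2r}v(x)\qquad\mbox{if }|x-x'|\leq r\leq1/(2N).
\end{equation}
Now $v^*=v$ at the Lebesgue points of $v$, and $\|\gamma_rv\|_2=\ce(v)^{1/2}$ by Fubini's theorem. So Statement~\ref{lp1}
follows from (\ref{echain}). Take $r=2^{-j}d^{1/2}$ and average (\ref{eshift}) over the cell containing $x$. This gives
$|(I-P_j)m_rv|\leq2Nr\gamma_{2r}v$ on $E$. Together with Statement~\ref{lp1} it proves the estimate of Statement~\ref{lp2}, and
compactness follows because $P_j$ has finite rank. Statement~\ref{lp3} follows from (\ref{echain}) and (\ref{eshift}) with $r=|x-x'|$.
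\end{pf}

\section{Kernels}\label{S3}

In this section we prove Theorem~\ref{t1}. We begin with estimates which depend on the initial data only through the $L_1$-norm.
We use the convention $\ce(v)=\infty$ for $v\notin D(\ce)$.

\begin{lemma}\label{lL1}
There is a $\lambda_0>0$, depending only on $d$ and $N$, with the following property. Let $f\geq0$, $\|f\|_1\leq1$ and $u_t=S_tf$. Then
\begin{align}
\int_0^\infty\ce(u_t\wedge\lambda)\,dt&\leq\lambda&&(\lambda>0),\label{etrunc}\\
\int_0^\infty\|(u_t-\lambda)_+\|_{L_1(E)}\,dt&\leq c\,\lambda^{-2/d}&&(\lambda\geq\lambda_0),\label{etail}\\
\int_0^{t_0}\|u_t-P_ju_t\|_{L_1(E)}\,dt&\leq c\,(1+t_0)\,2^{-j}&&(t_0>0).\label{emod}
\end{align}
\end{lemma}
\begin{pf}
Set $\Theta(a)=\int_0^a(b\wedge\lambda)\,db$, so that $0\leq\Theta(a)\leq\lambda a$. If $f\in L_2$ then
$\frac d{dt}\int\Theta(u_t)=-\ce(u_t,u_t\wedge\lambda)=-\ce(u_t\wedge\lambda)$, which gives (\ref{etrunc}). The general case follows by
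monotone approximation of $f$, the lower semicontinuity of $\ce$ and Fatou's lemma.

Next choose $r$ with $|B_r|=5/\lambda$, and $\lambda_0$ so that $r\leq1/N$ for $\lambda\geq\lambda_0$. Since
$|\{u_t>\lambda/2\}|\leq2/\lambda$ one has $m_r(u_t\wedge\lambda)\leq\lambda/2$ everywhere. Then Lemma~\ref{lpoin}.\ref{lp1} gives
$|E\cap\{u_t\geq\lambda\}|\leq c\,\lambda^{-2}r^2\,\ce(u_t\wedge\lambda)$. Hence
\begin{equation}\label{elevel}
\int_0^\infty|E\cap\{u_t\geq\lambda\}|\,dt\leq c\,\lambda^{-1-2/d}\qquad(\lambda\geq\lambda_0).
\end{equation}
Integration in $\lambda$ yields (\ref{etail}).

Finally, if $v\geq0$ then $v-P_jv$ has integral zero over $E$ and its positive part vanishes where $v=0$. So
\[
\|v-P_jv\|_{L_1(E)}\leq2\,|E\cap\{v>0\}|^{1/2}\,\|v-P_jv\|_{L_2(E)}
\leq c\,2^{-j}\,|E\cap\{v>0\}|^{1/2}\,\ce(v)^{1/2}.
\]
Write $u_t=u_t\wedge\lambda_0+\sum_{k\geq0}(u_t\wedge\lambda_{k+1}-u_t\wedge\lambda_k)$ with $\lambda_k=2^k\lambda_0$, and apply this
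to each term. Integrate in $t$ and use (\ref{etrunc}), (\ref{elevel}) and the Cauchy--Schwarz inequality. The first term contributes at most
$c\,t_0^{1/2}2^{-j}$ and the term with index $k$ at most $c\,2^{-j}\lambda_k^{-1/d}$. Summation gives (\ref{emod}).
\end{pf}

These are time averages. To pass to fixed times we use a standard interpolation inequality.

\begin{lemma}\label{linter}
Let $\kappa$ be a smooth function on $[\tau/2,\tau]$ with values in a Banach space. Suppose that the mean of $\|\kappa\|$ is at most $\eps$ and
that $\tau^m\|\kappa^{(m)}\|\leq M$. If $0\leq n<m$ and $\nu=(n+1)/(m+1)$ then
$\tau^n\|\kappa^{(n)}\|\leq c_m(\eps+\eps^{1-\nu}M^\nu)$ on $[\tau/2,\tau]$, where $c_m$ depends only on $m$.
\end{lemma}
\begin{pf}
Let $\ell\in(0,1]$ and take a subinterval of length $\ell\tau/2$ which contains $t$. On it the norm of the Taylor polynomial of
degree $m-1$ at $t$ has mean at most $\eps/\ell+\ell^mM$. All norms on the scalar polynomials of this degree are equivalent. Applying linear
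functionals one deduces that $(\ell\tau)^n\|\kappa^{(n)}(t)\|\leq c_m(\eps/\ell+\ell^mM)$. Now choose $\ell=1\wedge(\eps/M)^{1/(m+1)}$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{t1}]
Let $F$ be bounded and measurable. In this proof constants may depend on $F$. For $\mathop{\rm Re}z>0$ the operator
$P_j\one_ES_z\one_F$ has the kernel
\[
\kappa_j(z)(x,y)=|Q\cap E|^{-1}\,(S_z\one_{Q\cap E})(y)\qquad(x\in Q\cap E,\ y\in F),
\]
where $Q$ runs through the dyadic cubes of side $2^{-j}$ with $|Q\cap E|>0$. There are at most $c\,2^{jd}$ of these. So $\kappa_j$ is holomorphic
with values in $L_2(E\times F)\subseteq L_1(E\times F)$, with norm at most $c\,2^{jd/2}$. Cauchy's estimates give
$t^m\|\kappa_j^{(m)}(t)\|_1\leq c_m2^{jd/2}$ for all $t>0$.

On the other hand, apply (\ref{emod}) for $j$ and $j+1$ to $f=|B_r|^{-1}\one_{B_r(y)}$. Integrate over $y\in F$ and let $r\downarrow0$. By Lebesgue's
differentiation theorem and Fatou's lemma
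\[
\int_0^{t_0}\|\kappa_{j+1}(t)-\kappa_j(t)\|_1\,dt\leq c\,(1+t_0)\,2^{-j}.
\]
Now apply Lemma~\ref{linter} with $m$ large. For all $n\geq0$, $t_0>0$ and $\beta'<1$ one obtains
\begin{equation}\label{egeo}
\|\kappa_{j+1}^{(n)}(t)-\kappa_j^{(n)}(t)\|_1\leq c_{n,t_0,\beta'}\,t^{-n-1}\,2^{-\beta'j}\qquad(0<t\leq t_0).
\end{equation}
Thus $\kappa_j$ converges, with all derivatives, to a smooth function $t\mapsto K_t\in L_1(E\times F)$, and
\begin{equation}\label{ederiv}
\|\partial_t^nK_t\|_{L_1(E\times F)}\leq c_n\,t^{-n-1}\qquad(0<t\leq1).
\end{equation}
Since $P_j\to I$ strongly, $K_t$ is the kernel of $\one_ES_t\one_F$. By Fubini's theorem and the Sobolev embedding in $t$ there is a jointly measurable
version which is smooth in $t$ for a.e.\ $(x,y)$. The kernels for different $N$ and $F$ are consistent. They are non-negative and
$\int K_t(x\,;y)\,dy\leq1$, since $S$ is submarkovian. This proves the first part.

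For the second part choose $N$ with $|(\Omega\cap F)\setminus E|<\eps/2$, and let $\beta<\beta'<1$. By (\ref{egeo}), used with an exponent between $\beta'$ and $1$, the function
\[
\Lambda(x)=\sum_j2^{\beta'j}\,\|K_t(x\,;\cdot)-\kappa_j(t)(x,\cdot)\|_{L_1(F)}
\]
is integrable over $E$. Remove from $E\cap F$ the points with $\Lambda>L_0$. For each $j\geq j_1$ also remove the points within distance $j^{-2}2^{-j}$ of the boundary
of a dyadic cube of side $2^{-j}$. If $L_0$ and $j_1$ are large then the removed set has measure less than $\eps/2$. Two remaining points with
$|x-x'|<j^{-2}2^{-j}$ and $j\geq j_1$ lie in the same cube, so that $\|K_t(x\,;\cdot)-K_t(x'\,;\cdot)\|_{L_1(F)}\leq2L_02^{-\beta'j}$. Taking the largest such $j$
gives the estimate for nearby points. For distant points it is trivial.
\end{pf}

\section{Distances}\label{S4}

In this section we relate the two distances and prove the upper bound in Theorem~\ref{t2}.

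Let $\psi\in D_0$. Then $\gamma^*\psi\leq1$, so by Lemma~\ref{lpoin}.\ref{lp3} the value $\psi^*(x)$ exists at {\em every} $x\in\Omega_0$. Moreover
\begin{equation}\label{elip}
|\psi^*(x)-\psi^*(x')|\leq c\,|x-x'|\qquad(x,x'\in E,\ |x-x'|\leq1/(2N)),
\end{equation}
with $c$ independent of $\psi$. By Lemma~\ref{lcomp} every sequence of rescalings of $\psi$ at $x$ has a subsequence converging in $L_1$ to a constant. This constant
is the limit of the medians. So $\av{\psi}{x,r}\to\psi^*(x)$ and
\[
d(x\,;y)=\sup_{\psi\in D_0}\big(\psi^*(x)-\psi^*(y)\big)\qquad(x,y\in\Omega_0).
\]
Therefore $d$ is symmetric and satisfies the triangle inequality on $\Omega_0$. By (\ref{elip}) it is continuous from $E\times E$ to $[0,\infty]$, and
hence measurable on $\Omega_0\times\Omega_0$.

Call a set $U\subseteq\Omega_0$ {\bf $\delta$-small} if it is contained in $E\cap B_\rho(x_0)$ for some $x_0$ and some $\rho\leq\delta\leq1/(4N)$. Let $U,V$ be $\delta$-small and
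let $A\subseteq U$ and $B\subseteq V$ have positive measure. Since $\psi=\psi^*$ a.e., (\ref{elip}) gives
\begin{equation}\label{ecomp}
d(x\,;y)-c\,\delta\leq d(A\,;B)\leq d(x\,;y)+c\,\delta\qquad(x\in U,\ y\in V).
\end{equation}

\begin{pf}[Proof of Theorem~\ref{t2}.\ref{t2-2}]
For each $\psi\in D_0$ one has $\essinf_A\psi-\esssup_B\psi\leq\psi^*(x)-\psi^*(y)\leq d(x\,;y)$ for a.e.\ $(x,y)\in A\times B$. This gives one inequality.

Conversely let $0<M<\essinf_{A\times B}d$ and $0<\eps<M/2$. By (\ref{elip}), applied for all $N$, one can split $A$ and $B$, up to null sets, into countably many pieces
$A_i$ and $B_j$ of positive measure on which every $\psi^*$ oscillates by at most $\eps$. Each $A_i\times B_j$ contains a point where $d>M$. After adding a constant and truncating one
finds $\psi_{ij}\in D_0$ with $0\leq\psi_{ij}\leq M$, such that $\psi_{ij}=0$ on $B_j$ and $\psi_{ij}\geq M-2\eps$ on $A_i$. The class $D_0$ is closed under finite maxima and minima, by locality.
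It is closed under bounded a.e.\ limits, since $T$ is weakly closed. So $\psi=\sup_i\inf_j\psi_{ij}\in D_0$, and this function shows that $d(A\,;B)\geq M-2\eps$.
\end{pf}

\begin{prop}\label{pupper}
$\limsup_{t\downarrow0}4t\log K_t(x\,;y)\leq-d(x\,;y)^2$ for a.e.\ $(x,y)\in\Omega\times\Omega$.
\end{prop}
\begin{pf}
Let $A,B\subseteq E$ be $\delta$-small with positive measure, and let $R\in[0,d(A\,;B)]$ be finite. Since $K_t\geq0$ the estimate (\ref{eDG}) says that
$\|K_t\|_{L_1(A\times B)}\leq c\,e^{-R^2/(4\tau)}$ for $t\in[\tau/2,\tau]$. Interpolate between this and (\ref{ederiv}) by Lemma~\ref{linter}, with $n=1$ and $\nu=2/(m+1)$. For $\tau\leq1$ one obtains
\[
\Big\|\sup_{\tau/2\leq t\leq\tau}K_t\Big\|_{L_1(A\times B)}
\leq\|K_\tau\|_{L_1(A\times B)}+\int_{\tau/2}^\tau\|\partial_tK_t\|_{L_1(A\times B)}\,dt
\leq c_m\,\tau^{-1}e^{-(1-\nu)R^2/(4\tau)} .
\]
Hence
\[
\sum_{k=1}^\infty k^{-3}\,e^{(1-\nu)R^2k/4}\sup_{1/(2k)\leq t\leq1/k}K_t(x\,;y)<\infty
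\]
for a.e.\ $(x,y)\in A\times B$. Given $t$, look at the term with $k=\lfloor1/t\rfloor$. It follows that $\limsup4t\log K_t\leq-(1-\nu)R^2$ a.e.\ on $A\times B$.
Let $m\to\infty$ and $R\uparrow d(A\,;B)$. Finally cover $E$ by $\delta$-small sets, use (\ref{ecomp}), and let first $\delta\to0$ and then $N\to\infty$ along sequences.
\end{pf}

\section{Lower bounds}\label{S5}

In this section we complete the proof of Theorem~\ref{t2}. The difficulty is that (\ref{eint}) requires a fixed set of positive measure, whereas the kernel starts from a point.
We show that heat passes from a point to such a set at negligible exponential cost. The first step is to double the radius on which a lower bound holds. Set $b=2^{-d-6}$.

\begin{lemma}\label{ldouble}
Let $z\in E$, $0<r\leq1/(3N)$ and $s,\tau,a>0$. Let $f\in L_2$ with $f\geq0$ and suppose that $S_sf\geq a$ on at least half of $B_r(z)$. Then there are $s'\in(s,s+\tau)$ and
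$v\in D(\ce)_\loc$ with $0\leq v\leq1$ such that
\begin{enumerate}
\item\label{ld1} $r\,\gamma_{2r}v(z)\leq1$,
\item\label{ld2} the set $\{v<2b\}$ occupies at most the fraction $\theta$ of $B_{2r}(z)$, and
\item\label{ld3} $S_{s'}f\geq a\,e^{-c(1+r^2/\tau)}$ wherever $v\geq b$.
\end{enumerate}
\end{lemma}
\begin{pf}
We may assume that $a=1$ and $\tau\leq r^2$. Set $p=\kappa\,\tau/r^2$, where $\kappa\in(0,1/2]$ will depend only on $d$ and $N$. Define
\[
\eps=\tfrac12\,b^{1/p},\qquad w(u)=\frac{u+\eps}{1+u+\eps},\qquad\Phi(u)=w(u)^p,\qquad v_t=\Phi(S_tf).
\]
If $\Phi(u)\geq b$ then $u\geq\frac12b^{1/p}$. So every $v_t$ has Property~\ref{ld3}, with $s'=t$. Since $w$ is concave and $w\leq1$,
\[
-\Phi''\geq p(1-p)\,w^{p-2}(w')^2\geq(2p)^{-1}(\Phi')^2 .
\]
Let $\eta$ be Lipschitz with compact support and write $u=S_tf$. Then
\begin{align*}
\frac d{dt}\int\eta^2v_t=-\ce(u,\eta^2\Phi'(u))
&=-\int\eta^2\,\Phi''(u)\,\Gamma(u)-2\int\eta\,Tv_t\cdot T\eta\\
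&\geq\frac1{4p}\int\eta^2\,\Gamma(v_t)-4p\int\Gamma(\eta).
\end{align*}
For $i=1,2$ choose $\eta_i$ with $0\leq\eta_i\leq1$ and $|\nabla\eta_i|\leq1/r$, equal to $1$ on $B_{ir}(z)$ and to $0$ outside $B_{(i+1)r}(z)$. Set $V=|B_r(z)|$.
By (\ref{eup}) one has $4p\tau\int\Gamma(\eta_i)\leq4\kappa\,3^dNV\leq V/8$ if $\kappa$ is small.

First use $\eta_1$. By assumption $v_s\geq1/2$ on half of $B_r(z)$, so $\int\eta_1^2v_s\geq V/4$. Hence
\begin{equation}\label{emass}
\int_{B_{2r}(z)}v_t\geq V/8\qquad(s\leq t\leq s+\tau).
\end{equation}
Secondly use $\eta_2$. Since $0\leq v_t\leq1$ one finds $\int_s^{s+\tau}\int_{B_{2r}(z)}\Gamma(v_t)\,dt\leq4p\,(3^d+1)V$. So there is an $s'\in(s,s+\tau)$ such that $v=v_{s'}$ satisfies
$r\,\gamma_{2r}v(z)\leq c\,\kappa^{1/2}$. For small $\kappa$ this gives Property~\ref{ld1}, and it also gives $q_+-q_-\leq2^{-d-5}$ in (\ref{equant}) for the ball $B_{2r}(z)$.
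But (\ref{emass}) implies $1/8\leq2^d(q_++\theta)$, whence $q_+\geq2^{-d-4}$. Thus $q_-\geq2b$, which is Property~\ref{ld2}.
\end{pf}

Call $U=E\cap B_\rho(x_0)$ {\bf admissible} if $\rho\leq1/(9N)$ and $|U|\geq\frac12|B_\rho(x_0)|$.

\begin{prop}\label{pspread}
Let $U=E\cap B_\rho(x_0)$ be admissible and $t_n\to0$. Let $f_n\in L_1\cap L_2$ satisfy $f_n\geq0$, $\|f_n\|_1=1$ and $(\one_U,S_sf_n)\geq1/2$ for all $s\in(0,t_n]$. Then, after passing
to a subsequence, there are $s_n\in(0,2t_n]$ and a set $U'\subseteq U$ of positive measure, independent of $n$, such that
\[
S_{s_n}f_n\geq e^{-c\rho^2/t_n}\qquad\mbox{on }U' .
\]
\end{prop}
\begin{pf}
Let $n$ be large and write $t=t_n$ and $u_s=S_sf_n$.

First we find a ball on which to start. Take $\lambda=t^{-d}$. By (\ref{etrunc}) and (\ref{etail}) there is an $s\in(0,t)$ with
$\ce(u_s\wedge\lambda)\leq3t^{-d-1}$ and $\|(u_s-\lambda)_+\|_{L_1(E)}\leq c\,t\leq1/4$. Then $\int_Uu_s\wedge\lambda\geq1/4$. With $r_0=t^{d+1}$, Lemma~\ref{lpoin}.\ref{lp1} gives
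\[
\|u_s\wedge\lambda-m_{r_0}(u_s\wedge\lambda)\|_{L_1(E)}\leq c\,t^{(d+1)/2}\leq1/8 .
\]
So there is a $z\in U$ at which this median is at least $a_0=(8|U|)^{-1}$. Thus $u_s\geq a_0$ on at least half of $B_{r_0}(z)$.

Secondly, set $r_k=2^kr_0$ and choose $l$ with $3\rho\leq r_l<6\rho$. Apply Lemma~\ref{ldouble} at $z$ with $r=r_k$ and $\tau=\tau_k=t\,r_k/(6\rho)$, successively for $k=0,\ldots,l-1$.
Properties~\ref{ld2} and \ref{ld3} at each step supply the hypothesis of the next. One has
\[
\sum_k\tau_k\leq t,\qquad\sum_k(1+r_k^2/\tau_k)\leq l+36\rho^2/t,\qquad l=O(\log(1/t)).
\]
So the last step gives a time $s_n\leq2t_n$ and a function $v_n$ such that $S_{s_n}f_n\geq e^{-c\rho^2/t_n}$ on $\{v_n\geq b\}$, if $n$ is large.

Finally we remove the dependence of this set on $n$. The ball $B_{r_l}(z)$ contains $B_{2\rho}(x_0)$. Hence Property~\ref{ld1} bounds $\int_{B_{2\rho}(x_0)}\Gamma(v_n)$ uniformly in $n$.
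By Property~\ref{ld2} the set $\{v_n<2b\}$ has measure at most $6^d\theta\,|B_\rho|\leq\frac18|B_\rho|$ in that ball. So $|U\cap\{v_n\geq2b\}|\geq\frac38|B_\rho|$.
Multiply $v_n$ by a fixed Lipschitz cut-off function, equal to $1$ on $B_\rho(x_0)$ and supported in $B_{2\rho}(x_0)$. Then Lemma~\ref{lpoin}.\ref{lp2} gives a subsequence which converges a.e.\ on $U$.
The limit is at least $2b$ on a set of positive measure. By Egorov's theorem there is a set $U'\subseteq U$ of positive measure on which $v_n\geq b$ for all large $n$.
\end{pf}

We also need the consequence of Stein's maximal theorem (\cite{Ste}, Chapter~III) that
\begin{equation}\label{estein}
\lim_{t\downarrow0}S_t\varphi=\varphi\quad\mbox{a.e.}\qquad(\varphi\in L_2),
\end{equation}
where one takes the version of $S_t\varphi$ which is continuous in $t$.

\begin{pf}[Proof of Theorem~\ref{t2}.\ref{t2-1} and \ref{t2-3}]
Let $\delta\leq1/(9N)$. By Lebesgue's density theorem $E$ is covered, up to a null set, by countably many admissible sets of radius at most $\delta$. Let $U,V$ be two of them, and let $x\in U$ and $y\in V$ satisfy
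$d(x\,;y)<\infty$. Set
\[
U_k=\{\xi\in U:(S_s\one_U)(\xi)\geq1/2\mbox{ for all }s\in(0,1/k]\}
\]
and define $V_k$ likewise. By (\ref{estein}) these sets exhaust $U$ and $V$ up to null sets. We claim that, if they have positive measure,
\begin{equation}\label{eclaim}
\liminf_{t\downarrow0}\,4t\log\essinf_{U_k\times V_k}K_t\geq-c\,\delta-\frac{(d(x\,;y)+c\,\delta)^2}{1-4\delta}.
\end{equation}
By Lebesgue's differentiation theorem the essential infimum equals the infimum of $(f,S_tg)$ over bounded probability densities $f$ and $g$ which vanish outside $U_k$ and $V_k$, respectively.
So let $t_n\to0$ and let $f_n,g_n$ be such densities. It suffices to bound $4t_n\log(f_n,S_{t_n}g_n)$ from below along a subsequence.
For large $n$, Proposition~\ref{pspread} applies to $f_n$ and to $g_n$, with $\delta t_n$ in place of $t_n$. It gives a subsequence, times $s_n,s_n'\leq2\delta t_n$ and fixed sets $U'\subseteq U$ and $V'\subseteq V$ such that
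\[
(f_n,S_{t_n}g_n)=(S_{s_n}f_n,S_{t_n-s_n-s_n'}S_{s_n'}g_n)\geq e^{-c\delta/t_n}\,(\one_{U'},S_{t_n-s_n-s_n'}\one_{V'}).
\]
Since $t_n-s_n-s_n'\geq(1-4\delta)t_n$, the claim follows from (\ref{eint}) and (\ref{ecomp}).

Outside one null set in $U_k\times V_k$ the kernel is at least its essential infimum for all rational $t$, and it is continuous in $t$. Also $d$ varies by at most $c\,\delta$ on $U\times V$.
Let $k\to\infty$, then $\delta\to0$ and then $N\to\infty$. One obtains $\liminf4t\log K_t(x\,;y)\geq-d(x\,;y)^2$ for a.e.\ $(x,y)\in\Omega\times\Omega$. Together with
Proposition~\ref{pupper} this proves Statement~\ref{t2-1}.

The condition $d(x\,;y)<\infty$ defines an equivalence relation on $\Omega_0$. By (\ref{elip}) each $E_N$ meets finitely many classes, in relatively open sets. So there are countably many classes, and they are measurable.
The kernel vanishes a.e.\ between distinct classes by (\ref{ecomp}) and (\ref{eDG}). Now let $A=U_k$ and $B=V_k$ be as in (\ref{eclaim}) and let $t>0$. Then $K_s>0$ a.e.\ on $A\times B$ for some $s<t$.
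Moreover $S_{t-s}\one_B>0$ a.e.\ on $B$, because $(\one_{B'},S_{t-s}\one_B)\geq\|S_{(t-s)/2}\one_{B'}\|_2^2>0$ for each $B'\subseteq B$ of positive measure. Hence
\[
K_t(x\,;y)\geq\int_BK_s(x\,;z)\,K_{t-s}(z\,;y)\,dz>0
\]
for a.e.\ $(x,y)\in A\times B$. Countably many such products cover $\{d<\infty\}$ up to a null set. This proves Statement~\ref{t2-3}.
\end{pf}

\begin{exam}
Suppose that $C$ and $C^{-1}$ are locally integrable. Convergence in energy then implies convergence of the gradients in $L_{1,\loc}$. So $h$ is closable and $D(\ce)\subseteq W^{1,1}_\loc$.
The indicator function of an invariant set belongs to $D(\ce)_\loc$ (\cite{ERSZ}, Section~4) and must therefore be constant. Thus $S_t$ has an a.e.\ strictly positive kernel on $\Ri^d\times\Ri^d$,
the distance is finite, and Varadhan's formula holds almost everywhere.
\end{exam}

\begin{exam}
Let $d\geq2$. Choose disjoint closed balls with centres $x_k$ and radii $2r_k\leq2^{-k}$ whose union is dense. Let $C=\omega I$, where
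$\omega(x)=r_k^{-2}(|x-x_k|-r_k)^2$ on the $k$-th ball and $\omega=1$ elsewhere. Almost every line parallel to a coordinate axis meets only finitely many of the balls. On such a line $\omega$ is continuous with finitely
many zeros, so $h$ is closable (\cite{FOT}, Section~3.1). Clearly $|\Omega^{\rm c}|=0$.

Set $A_k=B_{r_k}(x_k)$. A cut-off across a shell of width $\eps$ around $\partial A_k$ has energy $O(\eps)$. So $\ce(\one_{A_k})=0$ and $S_t\one_{A_k}=\one_{A_k}$.
Thus $K_t$ has mean $|A_k|^{-1}$ on $A_k\times A_k$ and vanishes on $A_k\times A_k^{\rm c}$. The points $x$ outside the closed balls form a set of infinite measure, and each neighbourhood of such a point contains
infinitely many $A_k$. In every neighbourhood of $(x,x)$ the kernel is therefore essentially unbounded, and also zero on a set of positive measure. No Poincar\'e or Harnack inequality holds near $x$, and the
convergence in Theorem~\ref{t2}.\ref{t2-1} is not locally uniform.
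\end{exam}

\begin{exam}
If $C={\rm diag}(1,0)$ on $\Ri^2$ then $\Omega=\emptyset$ and $S_t$ has no kernel. If $d=1$ and $C$ is bounded and positive, with $1/C$ integrable on no interval, then Hamza's criterion (\cite{FOT}, Theorem~3.1.6) gives $C_0=0$.
The viscosity semigroup is then the identity. So for a non-closable form it is the determinant of $C_0$, and not that of $C$, which matters.
\end{exam}

\section{Gaussian limits}\label{S6}

In this section we prove Theorem~\ref{t3}. Let $(X_t,{\bf P}_x)$ be the diffusion associated with $\ce$ (see \cite{FOT}).
For a.e.\ $x\in\Omega$ the function $K_t(x\,;\cdot)$ is the density of $X_t$ under ${\bf P}_x$ for all $t>0$ simultaneously. Indeed this is clear for rational $t$, and both sides are right-continuous in $t$ when tested against
functions in $C_c$. For the kernel this follows from Section~\ref{S3}, since $\partial_tK$ is locally integrable on $(0,\infty)\times E\times F$.
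For these $x$ the Markov property gives $K_{t+s}(x\,;\cdot)=S_sK_t(x\,;\cdot)$.

\begin{lemma}\label{lclt}
For a.e.\ $x\in E$ one has ${\bf P}_x(X_t\in E)\to1$ as $t\downarrow0$, and $t^{-1/2}(X_t-x)$ converges in law under ${\bf P}_x$ to the centred Gaussian with covariance $2C(x)$.
\end{lemma}
\begin{pf}
The first statement is (\ref{estein}). Choose $\chi\in C_c^\infty(\Ri^d;\Ri^d)$ with $\chi(x)=x$ for $|x|\leq N+1$, and set $\chi_n=(I+H/n)^{-1}\chi$ componentwise. We take quasi-continuous versions.
Then $H\chi_n=n(\chi-\chi_n)$ is bounded and $\ce(\chi_n-\chi)\to0$. By the Hardy--Littlewood maximal inequality $\gamma^*(\chi_n-\chi)\to0$ in measure. Pass to a subsequence which converges a.e.
By Egorov's theorem and Lemma~\ref{lpoin}.\ref{lp3} there are a set $Z\subseteq E$, with $|E\setminus Z|$ as small as we please, and $\eps_n\to0$ such that
\begin{equation}\label{echart}
|\chi_n(y)-\chi_n(x)-(y-x)|\leq\eps_n\,|y-x|\qquad(x,y\in Z,\ |x-y|\leq1/(2N)).
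\end{equation}
Moreover the matrices $C_n=(T\chi_{n,i}\cdot T\chi_{n,j})_{ij}$ converge to $C$ a.e.\ on $E$.

By Fukushima's decomposition (\cite{FOT}, Chapter~5), for a.e.\ $x$,
\[
\chi_n(X_t)-\chi_n(x)=M_t-\int_0^t(H\chi_n)(X_s)\,ds ,
\]
where $M$ is a continuous ${\bf P}_x$-martingale with bracket $\langle M\rangle_t=2\int_0^tC_n(X_s)\,ds$. The local ergodic theorem (\cite{Kre}, Section~7.1) states that $t^{-1}\int_0^tS_s\varphi\,ds\to\varphi$ a.e.\ for each $\varphi\in L_1$.
Apply it to $\varphi=\|C_n-q\|-\|q\|$ for all rational matrices $q$. It follows that $t^{-1}\langle M\rangle_t\to2C_n(x)$ in $L_1({\bf P}_x)$ for a.e.\ $x$. The drift term is $O(t)$. So, by the martingale central limit theorem,
$t^{-1/2}(\chi_n(X_t)-\chi_n(x))$ converges in law to the centred Gaussian with covariance $2C_n(x)$.

For a.e.\ $x\in Z$ one has ${\bf P}_x(X_t\in Z)\to1$ by (\ref{estein}), and $X_t\to x$ almost surely. Thus (\ref{echart}) applies to $y=X_t$ with probability tending to one. Let first $t\downarrow0$ and then $n\to\infty$.
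\end{pf}

\begin{pf}[Proof of Theorem~\ref{t3}]
Fix $x\in E$ with the above properties and write $u_t=K_t(x\,;\cdot)$ and $G_t=G_t^x$. Let $\delta\in(0,1/2)$.

First we find good times near $t$. Apply Lemma~\ref{lL1} to $f=u_{(1-\delta)t}$ with $\lambda=L\,t^{-d/2}$, where $L=L(\delta)$ is large. For small $t$ there is an $s=s(t)\in((1-\delta)t,t)$ such that
\begin{equation}\label{egood}
\ce(u_s\wedge\lambda)\leq\frac{3\lambda}{\delta t},\qquad\|(u_s-\lambda)_+\|_{L_1(E)}\leq c\,\delta^{-1}L^{-2/d}\leq\delta .
\end{equation}
We claim that
\begin{equation}\label{enear}
\limsup_{t\downarrow0}\|u_{s(t)}-G_{s(t)}\|_1\leq2\delta .
\end{equation}
Let $t_n\to0$. We may assume that $s(t_n)/t_n\to\tau$. Set $W_n(\xi)=t_n^{d/2}u_{s(t_n)}(x+t_n^{1/2}\xi)$ and $g(\xi)=G_\tau(x+\xi)$. By Lemma~\ref{lclt} the measures $W_n\,d\xi$ converge narrowly to $g\,d\xi$.
By (\ref{egood}) and the same lemma $\|W_n-W_n\wedge L\|_1\leq\delta+o(1)$. The energy bound in (\ref{egood}) allows us to apply Lemma~\ref{lcomp} to $\lambda^{-1}(u_s\wedge\lambda)$ with radii $R\,t_n^{1/2}$, for every $R$.
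So a subsequence of $W_n\wedge L$ converges in $L_{1,\loc}$, and by tightness in $L_1$, to a function $W$. Then $g-W$ is non-negative and has integral at most $\delta$. This proves (\ref{enear}).

Secondly we pass from $s$ to $t$. Let $\eps>0$ and choose $\varphi\in C_c^\infty$ with $\varphi\geq0$ and $\|\varphi-G_1(x+\cdot)\|_1\leq\eps$. Set $\varphi_t(y)=t^{-d/2}\varphi(t^{-1/2}(y-x))$. By the spectral theorem and (\ref{eup}), for small $t$,
\[
\|S_{t-s}\varphi_t-\varphi_t\|_2^2\leq\delta\,t\,\ce(\varphi_t)\leq c_\varphi\,\delta\,t^{-d/2}.
\]
The function $S_{t-s}\varphi_t-\varphi_t$ has non-positive integral, so its $L_1$-norm is at most twice that of its negative part. This part is supported in the support of $\varphi_t$.
Hence $\|S_{t-s}\varphi_t-\varphi_t\|_1\leq c_\varphi\delta^{1/2}$. Now $u_t=S_{t-s}u_s$, the semigroup is contractive on $L_1$ and $\|G_s-G_t\|_1\leq c\,\delta$. Therefore
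\[
\limsup_{t\downarrow0}\|u_t-G_t\|_1\leq2\eps+c\,\delta+c_\varphi\,\delta^{1/2}.
\]
Let $\delta\to0$ and then $\eps\to0$. As $N$ is arbitrary the theorem follows.
\end{pf}

The theorem identifies the viscosity matrix $C_0$, where it is invertible, as half the short-time covariance of the kernel. It also yields a characterization of closability, in which we drop the standing assumption.

\begin{cor}
Let $C$ be bounded with $\det C>0$ almost everywhere. Then $h$ is closable if and only if the viscosity semigroup has a kernel $K$ with $\|K_t(x\,;\cdot)-G^x_t\|_1\to0$ for a.e.\ $x$, where $G^x_t$ is formed with the original matrix $C$.
\end{cor}
\begin{pf}
Necessity is given by Theorems~\ref{t1} and \ref{t3}. Conversely, for $\varphi\in C_c^\infty$ and $t>0$,
\[
h_0(\varphi)\geq(2t)^{-1}\int\!\!\int K_t(x\,;y)\,|\varphi(x)-\varphi(y)|^2\,dy\,dx .
\]
Restrict the inner integral to $|y-x|\leq R\,t^{1/2}$. Let $t\downarrow0$, using Fatou's lemma, and then let $R\to\infty$. This gives $h_0(\varphi)\geq h(\varphi)$. So the closed form $h_0$ extends $h$.
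\end{pf}

\section{Subelliptic operators}\label{S7}

In this section we allow the matrix to be singular everywhere, in directions which are generated by commutators.

Let $G$ be a non-abelian stratified group with Haar measure, dilations $\delta_r$ and homogeneous dimension $Q$. Let $Y_1,\ldots,Y_m$ be left-invariant vector fields which form a basis of the first layer. Let $C$ be a
locally integrable positive semidefinite symmetric $m\times m$-matrix function, and assume that
$h(\varphi)=\sum_{i,j}\int c_{ij}\,Y_i\varphi\,Y_j\varphi$ is closable on $C_c^\infty(G)$. Define $S$, $\Omega$ and the two distances as before, using the Carnot--Carath\'eodory balls of the $Y_i$.

\begin{thm}
Theorems~\ref{t1} and \ref{t2} hold on $G$, with $|x-x'|$ replaced by the Carnot--Carath\'eodory distance.
\end{thm}
\begin{pf}
Replace $\partial_i$ by $Y_i$, the divergence by $\divv g=\sum Y_jg_j$, the rescaling $x+r\xi$ by $x\,\delta_r\xi$, and $d$ by $Q$ in all exponents and constants. The volume of $B_r(x)$ is a fixed multiple of $r^Q$.
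The differentiation and covering theorems hold, and distance functions provide the Lipschitz cut-offs. The results (\ref{eDG}), (\ref{eint}) and (\ref{estein}) are valid for general regular strongly local Dirichlet forms.
Two places in Sections~\ref{S2}--\ref{S5} need a further change.

First, in (\ref{erep}) take $k_i=-Y_i^R\Psi$. Here $\Psi$ is Folland's fundamental solution of $-\sum Y_i^2$ \cite{Fol} and $Y_i^R$ is the right-invariant field corresponding to $Y_i$.
Then $\varphi=\sum_i(Y_i\varphi)*k_i$ for compactly supported $\varphi$. The $k_i$ are homogeneous of degree $1-Q$, and so locally integrable. The map $g\mapsto(Y_jg)*k_i=g*Y_j^Rk_i$ is convolution with a
homogeneous distribution of degree $-Q$ which is smooth off the identity. It is bounded on $L_2$ \cite{Fol}, and so of weak type $(1,1)$ by Calder\'on--Zygmund theory. One mollifies by convolution on the left.
Since a function annihilated by all the $Y_i$ on a ball is constant, Lemma~\ref{lcomp} follows as before.

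Secondly, define $P_j$ with the cubes of Christ \cite{Chr} of diameter comparable to $2^{-j}$. At most $c\,2^{jQ}$ of them meet $E$. There is a $\zeta>0$ such that the points within distance $\eps2^{-j}$ of the complement of a cube occupy
at most the fraction $c\,\eps^\zeta$ of that cube. So one replaces $j^{-2}$ by $j^{-2/\zeta}$ at the end of Section~\ref{S3}.
\end{pf}

\end{document}
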